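\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\title[Sharpening the quantitative Birman-Menasco theorem]{Sharpening the quantitative Birman-Menasco finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito bounded the crossing number of a link of braid index $b\geq 4$ and maximal Euler characteristic $\chi$ by $(2b-5)(b-\chi)$. We replace the coefficient by one below $\sqrt2\,(b-1)$, and show that it cannot go below $b-1-1/b$. We also prove the sharp bounds $2(b-\chi)$ for the arc index and $(b-\chi)(b-\chi-1)$ for the crossing number. As a consequence, the largest crossing number of a knot of genus at most $g$ and braid index at most $n$ is $n^2+O(n)$ for each fixed $g\geq1$.
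\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Birman and Menasco \cite{BM6}, the genus and the braid index determine a link up to finitely many possibilities. Ito made this effective. For an oriented link $L$ in $S^3$, write $c(L)$ for the crossing number, $b(L)$ for the braid index and $\alpha(L)$ for the arc index. Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface, which may be disconnected but has no closed component. Put
\[ m(L)=b(L)-\chi(L), \]
so that $m(K)=2g(K)-1+b(K)$ for a knot $K$.

\begin{theorem}[Ito \cite{It}]
\label{theorem:Ito}
If $b(L)=n\geq2$, then $m(L)\leq c(L)\leq f_I(n)\,m(L)$, where $f_I(2)=1$, $f_I(3)=\frac53$, and $f_I(n)=2n-5$ for $n\geq4$.
\end{theorem}

We know of no later improvement of the upper bound, and \cite{It} does not address its optimality. Our main result is the following.

\begin{theorem}
\label{theorem:main}
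Let $f(n)=\sqrt{2n^2-2n+1}-1$, and let $L$ be a link with $b(L)=n$ and $m(L)=m$.
\begin{enumerate}
\item[(i)] $L$ has a closed $n$-braid diagram with at most $f(n)m$ crossings. In particular,
\[ c(L)\leq f(n)\,m\leq \sqrt2\,(n-1)\,m. \]
\item[(ii)] If no component of $L$ is a split unknot, then $\alpha(L)\leq 2m$. For every $L$,
\[ c(L)\leq m(m-1). \]
\end{enumerate}
\end{theorem}

We have $f(n)<2n-5$ for all $n\geq6$. The next theorem shows that (ii) is sharp, and that at most a factor of about $\sqrt2$ can still be gained in (i).

\begin{theorem}
\label{theorem:sharp}
Let
\[ f_0(n)=\begin{cases} n-1 & (n \mbox{ even})\\ n-1-\frac1n & (n\mbox{ odd}).\end{cases} \]
\begin{enumerate}
\item[(i)] For each $n\geq2$, infinitely many links satisfy $b(L)=n$ and $c(L)=f_0(n)m(L)$. If $n$ is even, one of them attains equality in both inequalities of Theorem \ref{theorem:main} (ii).
\item[(ii)] For each odd $n\geq3$, there is a genus one knot $K$ with $b(K)\leq n$ and $c(K)\geq(n-1)^2$.
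\end{enumerate}
\end{theorem}

Thus the coefficient has to grow linearly in the braid index, even for knots. Since $f_0(n)=f_I(n)$ for $n=2,3,4$, Ito's coefficients cannot be lowered in these three cases.

When the genus is small compared with the braid index, the two theorems give the exact asymptotics.

\begin{corollary}
\label{cor:genus}
Let $C(g,n)$ be the largest crossing number of a knot of genus at most $g$ and braid index at most $n$. For $g\geq1$ and $n\geq3$,
\[ (n-2)^2\leq C(g,n)\leq (n+2g-1)(n+2g-2). \]
In particular, $C(g,n)/n^2\to1$ as $n\to\infty$, provided that $g/n\to0$.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{theorem:main} (ii). For the lower bound, apply Theorem \ref{theorem:sharp} (ii) to whichever of $n$ and $n-1$ is odd.
\end{proof}

In this range Theorem \ref{theorem:Ito} gives about $2n^2$. Our proof also counts the links in the Birman-Menasco theorem. Counting braid words of the length allowed by Theorem \ref{theorem:Ito} gives a bound exponential in $nm$, whereas the following is exponential in $m\log n$.

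\begin{corollary}
At most $n^{4m}$ links satisfy $b(L)=n$ and $m(L)=m$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:cycles} below, each is the closure of a product of $2m$ braids taken from a fixed set with at most $n(n-1)+1\leq n^2$ elements.
\end{proof}

The applications in \cite{It} improve accordingly. Here are two of them.

\begin{corollary}
Let $K,K'$ be non-trivial knots, and let $K_p$ be a satellite of $K$ whose pattern is a closed $p$-braid. Then
\[ c(K\#K')\geq\frac{c(K)}{f(b(K))}+\frac{c(K')}{f(b(K'))},\qquad c(K_p)\geq\frac{p\,c(K)}{f(b(K))}+p-1. \]
\end{corollary}
\begin{proof}
Ito shows that $c(K\#K')\geq m(K)+m(K')$ and $c(K_p)\geq p\,m(K)+p-1$ in the proofs of \cite[Corollaries 1 and 4]{It}. Apply Theorem \ref{theorem:main} (i).
\end{proof}

Theorem \ref{theorem:sharp} suggests the following statement, which would be optimal for every even braid index.

\begin{conjecture*}
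Every link satisfies $c(L)\leq (b(L)-1)\,m(L)$.
\end{conjecture*}

We have not been able to prove this in general. Theorem \ref{theorem:main} proves it up to the factor $\sqrt2$, and proves it outright when $\chi(L)\geq0$. We add two further pieces of evidence.

\begin{theorem}
\label{theorem:evidence}
Let $L$ be a link with $b(L)=n\geq2$ and $m(L)=m$.
\begin{enumerate}
\item[(i)] If $L$ is the closure of an $n$-braid which is a product of $m$ band generators and inverses of band generators, then $c(L)\leq f_0(n)m$.
\item[(ii)] With no assumption on $L$, its components $L_1,L_2,\ldots$ satisfy
\[ 2\sum_{i<j}|\lk(L_i,L_j)|\leq (n-1)m. \]
\end{enumerate}
\end{theorem}

The hypothesis of (i) says that $L$ has a Bennequin surface of maximal Euler characteristic on $b(L)$ strands. It can fail already for $n=4$ \cite{HS}. The links of Theorem \ref{theorem:sharp} (i) satisfy it, so $f_0$ is the exact coefficient for this class. The left side of (ii) is the usual lower bound for $c(L)$, so linking numbers cannot detect a counterexample to the conjecture.

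Like Ito, we use braid foliations. His key estimate is $2R_{aa}+R_{ab}\leq2m$, where $R_{aa}$ and $R_{ab}$ count the singular points of types $aa$ and $ab$. We refine it by counting rightward and leftward moves of the strands separately. This balance lets us keep the strands near the vertices of a rotating regular polygon and project in a random direction. A simpler averaging, over cyclic conjugates, appears in \cite{It}.

\section{Proof of Theorem \ref{theorem:main}}

Throughout this section $n=b(L)$ and $m=m(L)$.

\subsection{Background on braid foliations}
\label{sec:background}
Our references for this subsection are \cite{BF,LM}. Let $A$ be the braid axis, with disk fibers $S_t$ $(t\in\R/\Z)$. Represent $L$ as a closed $n$-braid, and call the points of $L\cap S_t$ \emph{punctures}. A Seifert surface $F$ with $\chi(F)=\chi(L)$ is incompressible, and can be positioned so that the fibers cut out a \emph{braid foliation} on it. This means the following.
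\begin{itemize}
\item $F$ meets $A$ transversely, in $e_+$ positive and $e_-$ negative \emph{elliptic points}, and the foliation is radial near them.
\item $F$ is tangent to the fibers at $R$ saddles, the \emph{hyperbolic points}, which lie in different fibers.
\item Each regular leaf is an arc from a positive elliptic point either to a puncture (an \emph{a-arc}) or to a negative elliptic point (a \emph{b-arc}).
\end{itemize}
We have $n=e_+-e_-$ and $\chi(F)=e_++e_--R$. Hence
\begin{equation}
\label{eqn:euler}
R=m+2e_-.
\end{equation}

We call the positive elliptic point of a leaf its \emph{head}, and we follow a leaf through time by its other end. In a regular fiber each positive elliptic point is the head of exactly one leaf. At a hyperbolic point two leaves exchange their heads, and we say that each of them \emph{jumps}. The hyperbolic point has type $aa$, $ab$ or $bb$ according to these two leaves.

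The hyperbolic points \emph{around} a negative elliptic point $w$ are those at which the b-arc ending at $w$ jumps. They are cyclically ordered by time. Each has a sign, which records the side of $F$, and so the side of this b-arc, from which the other leaf approaches.

We use three operations of Birman and Menasco; see \cite{BM6}, \cite[Sections 1 and 2]{BF}, and also \cite{IK}. For a non-split link, each yields a closed $n$-braid of the same link type, together with an isotopic surface carrying a braid foliation.
\begin{enumerate}
\item[(M1)] If some b-arc is \emph{inessential}, meaning that it cuts off a disk with no punctures from its fiber, then the number of elliptic points can be reduced.
\item[(M2)] (Change of foliation.) Two consecutive hyperbolic points around $w$ with the same sign can be modified so that just one hyperbolic point, of that sign, takes their place around $w$. The number of elliptic points does not change.
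\item[(M3)] (Exchange move.) If all b-arcs are essential and there are exactly two hyperbolic points around $w$, of opposite signs, then the number of elliptic points can be reduced.
\end{enumerate}

\subsection{Counting jumps}
The first lemma is a standard use of these operations.

\begin{lemma}
\label{lemma:signs}
The closed $n$-braid and the surface $F$ can be chosen so that around every negative elliptic point there are at least two hyperbolic points of each sign.
\end{lemma}
\begin{proof}
Both $b$ \cite{BM4} and $\chi$ are additive under split union, so we may treat the non-split pieces separately and place them side by side. Assume that $L$ is non-split, and choose the closed braid and $F$ with the fewest elliptic points.

Let $w$ be a negative elliptic point. Its b-arc jumps at least once, since otherwise it would sweep out a sphere component of $F$. The b-arc separates its fiber, and its new head lies on the side from which the other leaf approaches. So, along the line $A\setminus\{w\}$, the head moves in one direction at positive hyperbolic points and in the other direction at negative ones. The head returns to its starting point, so both signs occur.

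Suppose that one sign occurs only once. Repeated use of (M2) leaves exactly two hyperbolic points around $w$, of opposite signs. Then (M1) or (M3) reduces the number of elliptic points, a contradiction.
\end{proof}

From now on $F$ is as in Lemma \ref{lemma:signs}. Choose a point $o\in A$ which is not elliptic, and view $A\setminus\{o\}$ as a line oriented from left to right. Each jump is then rightward or leftward.

\begin{lemma}
\label{lemma:jumps}
The a-arcs make at most $m$ rightward jumps and at most $m$ leftward jumps in total. In particular, $2R_{aa}+R_{ab}\leq2m$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_r,v_{r+1}=v_1$ be the successive heads of the b-arc at a negative elliptic point $w$. Join each $v_i$ to $v_{i+1}$ by travelling along the circle $A$ in the negative direction. The step from $v_i$ to $v_{i+1}$ passes through $o$ exactly when the jump is rightward. So the number of rightward jumps of this b-arc is the number of times the resulting loop goes around $A$, and it does not depend on $o$.

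Take $o$ next to $w$. As in the previous proof, the rightward jumps then correspond to the hyperbolic points of one sign around $w$, so there are at least two. The same holds for leftward jumps.

Every hyperbolic point accounts for exactly one jump in each direction. The b-arcs make at least $2e_-$ of the $R$ jumps in a given direction, so by \eqref{eqn:euler} the a-arcs make at most $m$.
\end{proof}

For $1\leq i\leq j\leq n$, we call
\[ \delta_{i,j}=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1}\in B_n \]
a \emph{cycle} of length $j-i$. It carries one strand from position $i$ to position $j$ in front of the strands in between. The identity is a cycle of length $0$. The band generators are the braids $\delta_{i,j}\delta_{i,j-1}^{-1}$ with $i<j$.

The closed braid is read from the foliation as follows \cite{BH,It}. Keep each puncture close to the head of its a-arc, and order the punctures along $A\setminus\{o\}$. When an a-arc jumps, its puncture travels along the chord of the fiber from the old head to the new one, and so passes in front of the punctures in between. Thus an $ab$-point contributes a cycle if its a-arc jumps rightward, and the inverse of a cycle if it jumps leftward. An $aa$-point contributes the half twist along the chord. This is a band generator or its inverse, hence the product of one cycle and one inverse cycle. A $bb$-point contributes nothing. Inserting cycles of length $0$ if necessary, we obtain the following from Lemma \ref{lemma:jumps}.

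\begin{proposition}
\label{prop:cycles}
$L$ is the closure of an $n$-braid which is a product, in some order, of $m$ cycles and $m$ inverses of cycles.
\end{proposition}

\subsection{Cycles and crossing number}
\label{sec:polygon}
We regard a braid as a motion of $n$ points in the plane. Put $[s]=e^{-2\pi\sqrt{-1}s/n}$ for $s\in\R$, and take $\{[1],\ldots,[n]\}$ as the base configuration. The generator $\sigma_i$ is the counterclockwise half twist along the chord from $[i]$ to $[i+1]$. In it, the point $[i]$ passes on the inner side. We need two forms of the inscribed angle theorem.
\begin{enumerate}
\item[(T1)] Let a point move along the chord from $[s]$ to $[s+d]$, where $0<d<n$. The line joining it to a fixed point $[u]$ turns monotonically. It turns counterclockwise through $\pi(n-d)/n$ if $s<u<s+d$, and clockwise through $\pi d/n$ if $s+d<u<s+n$.
\item[(T2)] The line through $[s]$ and $[u]$ has direction $\pi/2-\pi(s+u)/n$ modulo $\pi$.
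\end{enumerate}

\begin{proposition}
\label{prop:polygon}
Let $\beta\in B_n$ be a product of $m$ cycles and $m$ inverses of cycles, with lengths $x_1,\ldots,x_{2m}$. Then some conjugate of $\beta$ is a word in the $\sigma_i^{\pm1}$ of length at most
\[ m(n-1)+\frac1n\sum_{k=1}^{2m}x_k(n-1-x_k). \]
\end{proposition}
\begin{proof}
Given a cycle $\delta_{i,j}$, put $x=j-i$ and $x'=n-1-x$, and consider the following motion.
\begin{enumerate}
\item The point $z$ at $[i]$ moves along the chord to $[j+\frac12]$, while the other points stay fixed.
\item The point $z$ stays fixed. The $x$ points $[l]$ with $i<l\leq j$ slide along the circle to $[l-\frac12]$, and simultaneously the remaining $x'$ points $[l]$ slide to $[l+\frac12]$, all at the same constant speed.
\end{enumerate}
This motion is homotopic to $\delta_{i,j}$ followed by the rotation $[s]\mapsto[s+\frac12]$. For $\delta_{i,j}^{-1}$ we run it backwards, which produces the opposite rotation.

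Concatenate these motions for the $2m$ factors of $\beta$, rotating each so that it starts where the previous one ends. Up to homotopy, rotations can be moved past any motion, and there are $m$ in each direction. So they cancel, and we obtain a loop which represents $\beta$.

For one factor, we add up over all pairs of points the absolute angle through which the line joining them turns. By (T1), the first stage contributes
\[ \frac{\pi}{n}\left(x\left(x'+\tfrac12\right)+x'\left(x+\tfrac12\right)\right). \]
In the second stage, by (T2), a pair sliding in the same direction contributes $\pi/n$, a pair sliding in opposite directions contributes $0$, and a pair containing $z$ contributes $\pi/2n$. The sum for both stages is
\begin{equation}
\label{eqn:turning}
\frac\pi n\left(\binom x2+\binom{x'}2+2xx'+n-1\right)=\pi\left(\frac{n-1}2+\frac{xx'}n\right),
\end{equation}
where we used $\binom x2+\binom{x'}2+xx'=\binom{n-1}2$.

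Now project the loop along a direction $\phi\in\R/\pi\Z$. Two strands cross exactly when the line joining them has direction $\phi$. During each stage the direction of each such line is constant or strictly monotone, and three points become collinear only in finitely many directions. So all but finitely many $\phi$ give a braid diagram of a conjugate of $\beta$. Simultaneous crossings may occur, but they involve disjoint pairs of strands. As in Crofton's formula, the mean number of crossings over $\phi$ is the total turning divided by $\pi$. Summing \eqref{eqn:turning} over the factors gives the stated bound for the mean, and hence for some $\phi$.
\end{proof}

\subsection{Grid diagrams}
A \emph{grid diagram} of size $N$ consists of $N$ horizontal and $N$ vertical segments, no two collinear, with the horizontal segment on top at each crossing. The least size of a grid diagram of $L$ is $\alpha(L)$, and cyclic permutations of the rows or of the columns preserve the link \cite{Cr}.

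\begin{proposition}
\label{prop:grid}
If no component of $L$ is a split unknot, then $L$ has a grid diagram of size at most $2m$.
\end{proposition}
\begin{proof}
By the hypothesis, $F$ has no disk component. In particular every strand of $L$ eventually jumps. Draw $L$ on the annulus $(A\setminus\{o\})\times\R/\Z$. Each jump of an a-arc is a horizontal segment passing over what it meets. Between two jumps a puncture stays at a head, and gives a vertical segment which we call a \emph{rest}. There are at most $2m$ horizontal segments by Lemma \ref{lemma:jumps}. It remains to perturb the picture so that no two segments are collinear.

At an $aa$-point with heads $v$ and $v'$, choose one head, say $v'$, as the \emph{target}. Let the puncture at $v$ jump first and land beside the puncture at $v'$, and then let the latter jump to $v$. The two possible sides of landing give the band generator and its inverse. So, for either choice of target, the half twist is realized. Two consecutive rests at the target then overlap in time and have a prescribed left-right order. The two rests at the other head do not overlap.

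We must give the rests at each head distinct positions near that head, respecting the prescribed orders. These rests are cyclically ordered by time, and only consecutive ones are constrained. So the positions can be chosen as long as, at least once in the cycle, a rest ends before the next one begins.

Let $G$ be the graph whose vertices are the heads of a-arcs and whose edges are the $aa$-points. Call a vertex \emph{free} if at some time it is the head of a b-arc. The condition above holds at a free vertex. A component of $G$ with no free vertex is a deformation retract of a component of $F$, so it is not a tree. We can therefore orient the edges of $G$ so that every vertex which is not free has an outgoing edge: in each component, direct a spanning forest towards a free vertex or towards a cyclically oriented circuit. Take the terminal vertex of each edge as its target. The condition now holds at every vertex.

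Finally, cut the annulus along a horizontal line, and replace each rest which meets this line by the complementary vertical segment. This only reroutes underpasses, so it gives a grid diagram of $L$.
\end{proof}

A grid diagram of size $N$ can have about $N^2/2$ crossings (compare \cite{Dy}). Cyclic permutations save a factor of two.

\begin{proposition}
\label{prop:quarter}
A link with a grid diagram of size $N$ has crossing number at most $N(N-2)/4$.
\end{proposition}
\begin{proof}
Apply independent, uniformly random cyclic permutations to the columns and to the rows. For a horizontal segment $H$ and a vertical segment $V$, let $p(H,V)$ be the probability that the column of $V$ lies strictly between the ends of $H$. Let $q(H,V)$ be the probability that the row of $H$ lies strictly between the ends of $V$. The expected number of crossings is $\sum_{H,V}p(H,V)q(H,V)$.

Suppose that the ends of $H$ divide the $N$ cyclically ordered gaps between columns into groups of $d$ and $N-d$. Then $p(H,V)=(N-d)/N$ for $d-1$ columns, $p(H,V)=d/N$ for $N-d-1$ columns, and $p(H,V)=0$ for the two end columns. Hence
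\[ \sum_Vp(H,V)^2=\frac{d(N-d)(N+2)}{N^2}-1\leq\frac{N-2}4. \]
So $\sum_{H,V} p(H,V)^2\leq N(N-2)/4$, and the same is true of $q$. By the Cauchy-Schwarz inequality, the expected number of crossings is at most $N(N-2)/4$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
(i) Let $\beta$ be the braid in Proposition \ref{prop:cycles}. If $m=0$ it is trivial, so assume $m>0$. Let $x_1,\ldots,x_{2m}$ be the lengths of its factors, and put $y=\frac1m\sum x_k$. As it stands, $\beta$ is a word of length $my$. This proves the claim if $y\leq f(n)$.

Suppose that $y>f(n)$. Since $\sum x_k^2\geq my^2/2$, Proposition \ref{prop:polygon} gives a conjugate of $\beta$ of length at most $m\,h(y)$, where
\[ h(y)=n-1+\frac{n-1}{n}\,y-\frac{y^2}{2n}. \]
The equation $h(y)=y$ reads $(y+1)^2=2n^2-2n+1$, so $h(f(n))=f(n)$. Moreover $f(n)\geq n-1$, and $h$ is decreasing on $[n-1,\infty)$. Therefore $h(y)<f(n)$, as required. The last inequality in (i) holds because
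\[ (f(n)+1)^2=2(n-1)^2+2(n-1)+1\leq\bigl(\sqrt2\,(n-1)+1\bigr)^2. \]

(ii) The bound on $\alpha(L)$ is Proposition \ref{prop:grid}. Deleting a split unknot changes neither $c$ nor $m$, and both vanish for trivial links. So the bound on $c(L)$ follows from Propositions \ref{prop:grid} and \ref{prop:quarter}.
\end{proof}

\section{Proofs of Theorems \ref{theorem:sharp} and \ref{theorem:evidence}}

\subsection{Bennequin surfaces and linking numbers}

\begin{proof}[Proof of Theorem \ref{theorem:evidence}]
(i) Place the strands at $[1],\ldots,[n]$, so that the band generators are the half twists along chords. Cutting the circle at one of the $n$ gaps gives a closed braid diagram. Consider a chord with $d$ gaps on one side and $n-d$ on the other. It produces $2d-1$ crossings for $n-d$ of the cuts, and $2(n-d)-1$ crossings for the other $d$. The mean is
\[ \frac{4d(n-d)}n-1\leq f_0(n). \]
So some cut gives at most $f_0(n)m$ crossings.

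(ii) We again average over cuts, but now with signs. Take $F$ as in Lemma \ref{lemma:signs}. For each elliptic point $u$, with sign $\varepsilon(u)$, let $o_u$ be a point of $A$ immediately after $u$. Let $D_u$ be the closed braid diagram read from the foliation with $o=o_u$. For an arc $I\subset A$, put $\mu(I)=\sum_{o_u\in I}\varepsilon(u)$. Since $\mu(A)=n$,
\begin{equation}
\label{eqn:lk}
2n\lk(L_i,L_j)=\sum_u\varepsilon(u)\cdot(\mbox{signed number of crossings of $L_i$ with $L_j$ in $D_u$}).
\end{equation}

Consider an $aa$-point or an $ab$-point. Its two heads divide $A$ into arcs $I$ and $I'$. Among the a-arcs which do not jump there, let $x$ have their heads in $I$ and $x'$ in $I'$. A jumping puncture crosses a stationary puncture in $I$ exactly when $o_u\in I'$, and the sign of that crossing does not depend on $u$. So this crossing enters \eqref{eqn:lk} with weight $\mu(I')$. Likewise a crossing with a stationary puncture in $I'$ has weight $\mu(I)$. At an $aa$-point, the crossing between the two jumping punctures has weight $n$.

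A b-arc which does not jump is disjoint from the singular leaf. It therefore has both ends in $I$ or both in $I'$, and contributes nothing to $\mu$. Also, each of $I$ and $I'$ contains $o_v$ for exactly one of the two heads $v$.

At an $aa$-point we thus have $\mu(I)=x+1$, $\mu(I')=x'+1$ and $x+x'=n-2$. The weights are non-negative, and their sum is
\[ n+2x(x'+1)+2x'(x+1)=4(x+1)(x'+1)-n\leq n(n-1). \]
At an $ab$-point, name the arcs so that the jumping b-arc has its negative end in $I'$. Then $\mu(I)=x+1$, $\mu(I')=x'$ and $x+x'=n-1$. The weights are again non-negative, and their sum is
\[ xx'+x'(x+1)=x'(2x+1)\leq\tfrac12n(n-1), \]
because the integers $2x'$ and $2x+1$ add up to $2n-1$. By \eqref{eqn:lk} and Lemma \ref{lemma:jumps},
\[ 2\sum_{i<j}|\lk(L_i,L_j)|\leq(n-1)\left(R_{aa}+\tfrac12R_{ab}\right)\leq(n-1)m.\qedhere \]
\end{proof}

\subsection{Extremal links}
Put $p=\lfloor n/2\rfloor$ and $q=n-p$. In the notation of Section \ref{sec:polygon}, let $\tau_t$ be the clockwise half twist along the chord from $[t]$ to $[t+p]$, and let
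\[ \gamma=\tau_1\tau_2\cdots\tau_n\in B_n. \]
The closure of $\gamma$ bounds the union of annuli associated with the standard grid diagram of the $(p,q)$ torus link. This passage from grid diagrams to braided annuli is studied by Rudolph \cite{Rud} and Nutt \cite{Nu}.

\begin{proof}[Proof of Theorem \ref{theorem:sharp} (i)]
Just before $\tau_t$, color the $p$ points $[t],\ldots,[t+p-1]$ red and the other $q$ points blue. The twist $\tau_t$ moves a red point from $[t]$ to $[t+p]$ and a blue point from $[t+p]$ to $[t+n]$. So every strand keeps its color, in $\gamma$ and in all its powers.

By (T1), the net turning of a pair of points during $\tau_t$ is zero or counterclockwise if they have the same color. It is zero or clockwise if they have different colors. Summed over the pairs of equal color, it is
\[ \frac\pi n\bigl((p-1)q+(q-1)p\bigr)=\pi\left(\frac{2pq}n-1\right). \]
Summed over the pairs of different colors, its absolute value is
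\begin{equation}
\label{eqn:redblue}
\pi+\frac\pi n\bigl((q-1)p+(p-1)q\bigr)=\frac{2\pi pq}n.
\end{equation}
These two amounts add up to $\pi f_0(n)$.

Let $k\geq1$ be such that $\gamma^k$ is a pure braid, and let $L$ be its closure. It has $n$ components, so $b(L)=n$. The linking number of two components is their net turning divided by $2\pi$. Each pair always turns in the same sense, so
\[ c(L)\geq2\sum_{i<j}|\lk(L_i,L_j)|=kn\,f_0(n). \]
The surface made of $n$ disks and $kn$ bands shows that $\chi(L)\geq n-kn$. The exponent sum of $\gamma^k$ is $-kn$, so Bennequin's inequality \cite{Be} gives $\chi(L)\leq n-kn$. Hence $m(L)=kn$, and Theorem \ref{theorem:evidence} (i) gives $c(L)=f_0(n)m(L)$. There are infinitely many such $k$.

If $n$ is even, then $\tau_t$ and $\tau_{t+p}$ exchange the same two points, so $\gamma$ is pure. Taking $k=1$, we get $m(L)=n$ and $c(L)=n(n-1)$. Proposition \ref{prop:quarter} then forces $\alpha(L)\geq2n$.
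\end{proof}

\subsection{Knots of genus one}
For a diagram $D$, let $\Lambda(D)\in\Z[a^{\pm1},z^{\pm1}]$ be the Dubrovnik form of the Kauffman polynomial. It is a regular isotopy invariant, equal to $1$ on the round circle. A curl multiplies it by $a^{\pm1}$. The difference of its values on the two crossings at one place is $z$ times the difference of its values on the two smoothings. Its highest $z$-degree, which we write $\deg$, is an invariant of the unoriented link. We use two facts.
\begin{enumerate}
\item[(K1)] $\deg\Lambda(D)\leq c(L)$ if $D$ represents $L$; see \cite{Th}.
\item[(K2)] The closure of a positive braid with $s$ strands and $r$ crossings satisfies $\deg\Lambda\geq r-s+1$.
\end{enumerate}
The second is a case of Rutherford's theorem \cite[Theorem 3.1]{Ru}. It states that for a Legendrian front with $s$ left cusps, the coefficient of $a^{s-1}$ in $\Lambda$ is $\sum_\rho z^{|\rho|-s+1}$, where $\rho$ runs over the rulings and $|\rho|$ is the number of switches. If we close a positive braid by $s$ nested arcs, then the set of all its crossings is a ruling.

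\begin{proof}[Proof of Theorem \ref{theorem:sharp} (ii)]
Now $n=2p+1$ and $q=p+1$. Let $D_j$ be the closed braid diagram of $\tau_1\cdots\tau_{n-1}\tau_n^{\,j}$. We draw these diagrams so that they agree outside a single twist region with $|j|$ crossings.

Since $p$ is prime to $n$, the $n$ chords form one circuit. So $D_1$ bounds an annulus made of $n$ disks and $n$ bands, and $D_0$ bounds a disk. The braid $\tau_n^{\pm2}$ is pure, so $D_2$ and $D_{-2}$ are knots. Each bounds a surface made of $n$ disks and $n+1$ bands, and so has genus at most one and braid index at most $n$.

We first identify $D_1$. Its two components are the red one and the blue one. In a frame which turns clockwise through $2\pi/n$ during each $\tau_t$, each $\tau_t$ acts on the red points as $\delta=\sigma_1\cdots\sigma_{p-1}\in B_p$. The full turn of the frame contributes $\delta^{-p}$. So the red component is the closure of $\delta^{n-p}$, the torus knot $T(p,q)$. By \eqref{eqn:redblue}, the two components have linking number $-pq$. After we reverse one of them, they are parallel copies of $T(p,q)$ with linking number $pq$. Thus $D_1$ is the torus link $T(2p,2q)$ as an unoriented link, and (K2) gives
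\begin{equation}
\label{eqn:degree}
\deg\Lambda(D_1)\geq2q(2p-1)-2p+1=4p^2-1.
\end{equation}

Write $\Lambda_j=\Lambda(D_j)$. Let $\Lambda_\infty$ be the polynomial of the diagram in which the twist region is replaced by a cap and a cup. For suitable $\zeta\in\{z,-z\}$ and $u\in\{a,a^{-1}\}$, the skein relation reads
\[ \Lambda_{j+1}-\Lambda_{j-1}=\zeta(\Lambda_j-u^j\Lambda_\infty). \]
The cases $j=1,0,-1$ give
\begin{align*}
\zeta(\zeta+u-u^{-1})\Lambda_\infty&=(\zeta^2+2)\Lambda_0-\Lambda_2-\Lambda_{-2},\\
\zeta\Lambda_1&=\Lambda_2-\Lambda_0+\zeta u\Lambda_\infty.
\end{align*}
Put $M=\max\{2,\deg\Lambda_2,\deg\Lambda_{-2}\}$. As $D_0$ is an unknot, $\deg\Lambda_0=0$. The first equation gives $\deg\Lambda_\infty\leq M-2$, and the second then gives $\deg\Lambda_1\leq M-1$. By \eqref{eqn:degree}, $M\geq4p^2>2$.

So by (K1), one of the knots $D_2$ and $D_{-2}$ has crossing number at least $4p^2=(n-1)^2$. This knot is non-trivial, and hence has genus one.
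\end{proof}

\end{document}
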